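# A short proof of Kontsevich's noncommutative positivity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the iterates of the Kontsevich automorphisms are computed by one rule: expand a product of two explicit factors along a lattice path, cancel, and discard the terms in which $yx$ appears. The proof rests on one elementary rewriting lemma. It gives Laurentness and positivity together, for all pairs of exponents, and applies unchanged to general exchange polynomials.

## 1. The theorem and its history

Let $\Bbbk$ be a field of characteristic zero, and let $K=\Bbbk(x,y)$ be the skew field of rational functions in noncommuting variables $x,y$. For nonzero $P\in\Bbbk[z]$, the Kontsevich automorphism of $K$ is
$$F_P:\qquad x\mapsto xyx^{-1},\qquad y\mapsto P(y)\,x^{-1}.$$
Write $F_r$ for $F_{1+z^r}$, and put $\bar P(z)=z^{\deg P}P(1/z)$.

Fix monic polynomials $P_1,P_2$ of positive degree with constant term $1$. Define $P_{n+2}=\bar P_n$ and $d_n=\deg P_n$, and set
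$$X_n=F_{P_n}\circ\cdots\circ F_{P_1}(x),\qquad Y_n=F_{P_n}\circ\cdots\circ F_{P_1}(y).$$
Let $R\subset\Bbbk$ be the semiring generated by the coefficients of $P_1$ and $P_2$. Call an element of $K$ *positive* if it is a finite sum of words in $x^{\pm1},y^{\pm1}$ with coefficients in $R$.

**Theorem 1.** *The elements $X_n$ and $Y_n$ are positive for all $n\ge0$. In particular, for all $r_1,r_2\ge1$, every alternating product $F_{r_1}F_{r_2}F_{r_1}\cdots$ sends $x$ and $y$ to noncommutative Laurent polynomials with nonnegative integer coefficients.*

The second sentence is Kontsevich's conjecture, the main theorem of Rupel [R1, Theorem 1]. It follows from the first by taking $P_1,P_2$ to be $1+z^{r_1}$ and $1+z^{r_2}$, ordered so that $F_{P_1}$ is the rightmost factor.

**Previous results.** Usnich [U] proved Laurentness for $r_1=r_2$, and Berenstein and Retakh [BR] gave a short proof of Laurentness for all $r_1,r_2$. Positivity was proved by Di Francesco and Kedem [DK] for $r_1r_2=4$, and by Lee and Schiffler [LS] for $r_1=r_2$. I know of two proofs of positivity in general.

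- The proof in [R1] extends [LS]. It sums over collections of subpaths of a Dyck path, coloured in three ways by slope conditions, and removes a filtered family of unwanted terms by a simultaneous induction. It assumes $r_1r_2\ge5$ and refers elsewhere for the other cases.
- The proof in [R2] establishes the polynomial version stated above. It uses compatible gradings and their combinatorics from [R3], which builds on the compatible pairs and shadows of Lee, Li and Zelevinsky [LLZ].

**What is new.** The statement of Theorem 1 is Rupel's. The new contributions are the proof, its key identity (Lemma 3), and the resulting expansion formula (Theorem 2). That formula takes the place of the coloured-subpath formula of [R1], which is neither used nor rederived here. The colouring and compatibility conditions are replaced by a single monomial relation in a ring. The only property of the Dyck path we need is that it can be read by columns or by rows. No result about cluster algebras is assumed, not even Laurentness.

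**What is borrowed.** The use of the maximal Dyck path is due to Lee and Schiffler. Up to conjugation by $x$, our edge weights are those of [R2]. The invariant commutator and the periodicity used in Section 5 are well known; see [DK, R2]. The relations (1) below are three of the four classical relations for matching two kinds of brackets, as in the polycyclic monoid of Nivat and Perrot.

## 2. The formula

### The ring

Let $A$ be the $\Bbbk$-algebra with generators $E,N,W,S$ and relations
$$WE=1,\qquad NS=1,\qquad NE=0. \tag{1}$$
Call a word *normal* if it has no factor $WE$, $NS$ or $NE$. Each of these factors starts with $W$ or $N$ and ends with $E$ or $S$, so two occurrences never overlap. The reductions (1) can therefore be applied in any order with the same result, and the normal words form a basis of $A$. (This is the diamond lemma [B] in the case with no ambiguities.)

The *value* of a word is the element of $K$ obtained by the substitution
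$$E\to x,\qquad N\to y,\qquad W\to x^{-1},\qquad S\to y^{-1}.$$
Let $g\mapsto[g]$ be the linear map $A\to K$ that sends each normal word to its value. This map is not multiplicative. However, deleting $WE$ or $NS$ does not change the value of a word. So for every word $w$,
$$[w]=\begin{cases}\text{the value of }w&\text{if }w\ne0\text{ in }A,\\ 0&\text{otherwise.}\end{cases} \tag{2}$$
We also have
$$[Sg]=y^{-1}[g],\qquad [gS]=[g]\,y^{-1}\qquad(g\in A). \tag{3}$$
Indeed, let $w$ be normal. Then $Sw$ is normal. The word $wS$ is normal unless $w=w'N$, in which case it equals the normal word $w'$.

For a word $D$ in two letters $H,V$ and polynomials $Q,P$, define
$$\Theta_{Q,P}(D)=x\,\bigl[\,D\bigl(W\,Q(N),\;P(E)\,S\bigr)\bigr]\,x^{-1}.$$
Here we substitute $W\,Q(N)$ for $H$ and $P(E)\,S$ for $V$, and multiply in $A$. By (2), **$\Theta_{Q,P}(D)$ is positive whenever $Q$ and $P$ have coefficients in $R$.**

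### The path

Let $s,t\ge0$ be integers, not both zero. Let $D(s,t)$ be the highest lattice path from $(0,0)$ to $(s,t)$ that never rises above the segment joining these points. We write it as a word in horizontal steps $H$ and vertical steps $V$; in particular $D(1,0)=H$ and $D(0,1)=V$. Reading the path by columns (if $s>0$) or by rows (if $t>0$) gives
$$D(s,t)=\prod_{i=1}^{s}H\,V^{\lfloor it/s\rfloor-\lfloor (i-1)t/s\rfloor},\qquad
D(s,t)=\prod_{i=1}^{t}H^{\lceil is/t\rceil-\lceil (i-1)s/t\rceil}\,V. \tag{4}$$
All products are taken from left to right.

Define integers $s_n$ by
$$s_0=0,\qquad s_1=1,\qquad s_{n+1}=d_ns_n-s_{n-1}.$$
Suppose $d_1d_2\ge4$. The numbers $\sigma_0=0$ and $\sigma_n=\sqrt{d_n}\,s_n$ satisfy $\sigma_{n+1}=\sqrt{d_1d_2}\,\sigma_n-\sigma_{n-1}$, so they increase strictly. Hence $s_n>0$ for all $n\ge1$, and we put $\nu=\infty$.

In the five remaining cases the sequence begins as follows, and we let $\nu$ be the index of the displayed zero.

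| $(d_1,d_2)$ | $s_1,\dots,s_\nu$ |
|---|---|
| $(1,1)$ | $1,1,0$ |
| $(1,2)$ | $1,1,1,0$ |
| $(2,1)$ | $1,2,1,0$ |
| $(1,3)$ | $1,1,2,1,1,0$ |
| $(3,1)$ | $1,3,2,3,1,0$ |

**Theorem 2.** *For every integer $n$ with $1\le n\le\nu$,*
$$Y_n=\Theta_{P_n,P_{n+1}}\bigl(D(s_n,s_{n-1})\bigr).$$

## 3. The key lemma

Fix a nonzero polynomial $P=\sum_jp_jz^j$. Let $\varphi$ be the automorphism $g\mapsto x^{-1}F_P(g)\,x$ of $K$. Then $\varphi(x)=y$ and $\varphi(y)=x^{-1}P(y)$. Since $P(y)$ commutes with $y$, we have
$$\varphi(y)=x^{-1}P(y),\quad\ \varphi(x^{-1})=y^{-1},\quad\ \varphi\bigl(P(x)y^{-1}\bigr)=x,\quad\ \varphi(yx^{-i}y^{-1})=x^{-1}y^{-i}x. \tag{5}$$

**Lemma 3.** *For every polynomial $f(a,b,c)$ in three noncommuting variables,*
$$\varphi\Bigl(\bigl[f\bigl(N,\;W,\;P(E)S\bigr)\bigr]\Bigr)=\bigl[f\bigl(WP(N),\;S,\;E\bigr)\bigr].$$

*Proof.* Let $B$ be the free algebra on the letters $a,b,c,u_1,u_2,\dots$, and put $u_0=1$. Define homomorphisms $\alpha,\beta:B\to A$ by the following table.

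| | $a$ | $b$ | $c$ | $u_i$ |
|---|---|---|---|---|
| $\alpha$ | $N$ | $W$ | $P(E)S$ | $NW^iS$ |
| $\beta$ | $WP(N)$ | $S$ | $E$ | $WS^iE$ |

By (1), the last column is also correct for $i=0$. We prove that $\varphi([\alpha f])=[\beta f]$ for all $f\in B$.

*Step 1: we may assume that $f$ is a word with no factor $ab^nc$, $n\ge0$.* We have
$$\alpha(ab^nc)=\sum_jp_j\,NW^nE^jS=\sum_{j\le n}p_j\,NW^{n-j}S,$$
$$\beta(ab^nc)=\sum_jp_j\,WN^jS^nE=\sum_{j\le n}p_j\,WS^{n-j}E.$$
In both lines the terms with $j>n$ vanish because $NE=0$. So replacing a factor $ab^nc$ of a word by $\sum_{j\le n}p_ju_{n-j}$ changes neither its image under $\alpha$ nor its image under $\beta$. This replaces the word by a linear combination of shorter words. The claim follows by linearity and induction on length.

*Step 2: for such a word $f$, every word in the expansions of $\alpha f$ and $\beta f$ is nonzero in $A$.*

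A word in the expansion of $\alpha f$ arises by choosing a term $E^jS$ for each letter $c$. Group each $c$ with the maximal run $b^n$ immediately to its left, where $n\ge0$. The group contributes $W^nE^jS$, which reduces to a block $W^{n-j}S$ or $E^{j-n}S$. By assumption the group is not preceded by $a$. Hence it is preceded by $c$, by some $u_i$, or by nothing, and so the block is preceded by $S$ or by nothing.

After these reductions, every $E$ is preceded by $E$, by $S$, or by nothing. Also no $S$ is preceded by $N$, since the letters $u_i$ have $i\ge1$. The resulting word is therefore normal.

The argument for $\beta f$ is the mirror image. Choose a term $WN^j$ for each letter $a$, and group each $a$ with the maximal run $b^n$ immediately to its right. The group contributes $WN^jS^n$, which reduces to a block $WS^{n-j}$ or $WN^{j-n}$. The group is not followed by $c$, so the block is followed by $W$ or by nothing. Now every $N$ is followed by $N$, by $W$, or by nothing, and no $W$ is followed by $E$. Again the word is normal.

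*Step 3: conclusion.* By Step 2 and (2), the elements $[\alpha f]$ and $[\beta f]$ are obtained by substituting $x,y,x^{-1},y^{-1}$ for $E,N,W,S$ in the table and multiplying in $K$ along the word $f$. After this substitution, the four identities (5) say that $\varphi$ sends each entry of the row $\alpha$ to the entry below it. Since $\varphi$ is multiplicative, $\varphi([\alpha f])=[\beta f]$. ∎

## 4. Proof of Theorem 2

Lemma 3 implies that $F_P$ turns the columns of a path into rows.

**Lemma 4.** *Suppose $P(0)=1$, $\deg Q=d$, and $0\le m_1,\dots,m_s\le d$. Then*
$$F_P\Bigl(\Theta_{Q,P}\Bigl(\prod_{i=1}^sHV^{m_i}\Bigr)\Bigr)=\Theta_{P,\bar Q}\Bigl(\prod_{i=1}^sH^{d-m_i}V\Bigr).$$

*Proof.* Put $h=WP(N)$. Since $NE=0$ and $P(0)=1$, we have $hE=WE=1$. Thus $h^jE^m$ depends only on $j-m$. In particular $h^jE^m=h^{d-m}E^{d-j}$ for $0\le j,m\le d$. Summing over $j$ with the coefficients of $Q$ gives
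$$Q(h)\,E^m=h^{d-m}\,\bar Q(E)\qquad(0\le m\le d). \tag{6}$$
By the definition of $\varphi$,
$$F_P(xgx^{-1})=xy\,\varphi(g)\,y^{-1}x^{-1}\qquad(g\in K). \tag{7}$$
Apply (7) and Lemma 3 with $f=\prod_i b\,Q(a)\,c^{m_i}$, then (3), then (6). The left side of the lemma becomes
$$xy\Bigl[\prod_iS\,Q(h)E^{m_i}\Bigr]y^{-1}x^{-1}
=x\Bigl[\prod_iQ(h)E^{m_i}S\Bigr]x^{-1}
=x\Bigl[\prod_ih^{d-m_i}\,\bar Q(E)S\Bigr]x^{-1}.$$
This is the right side. ∎

*Proof of Theorem 2.* For $n=1$ the path is $H$, and $x[WP_1(N)]x^{-1}=P_1(y)x^{-1}=Y_1$.

Suppose the formula holds for some $n<\nu$. Then $s_n>0$ and $s_{n-1},s_{n+1}\ge0$. The column reading in (4) gives
$$D(s_n,s_{n-1})=\prod_{i=1}^{s_n}HV^{m_i},\qquad m_i=\lfloor is_{n-1}/s_n\rfloor-\lfloor(i-1)s_{n-1}/s_n\rfloor\ge0.$$
The recursion for $s_{n+1}$ gives $\lceil is_{n+1}/s_n\rceil=d_ni-\lfloor is_{n-1}/s_n\rfloor$. Therefore
$$d_n-m_i=\lceil is_{n+1}/s_n\rceil-\lceil(i-1)s_{n+1}/s_n\rceil\ge0.$$
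By the row reading in (4), $\prod_iH^{d_n-m_i}V=D(s_{n+1},s_n)$. Now apply Lemma 4 with $Q=P_n$ and $P=P_{n+1}$. Since $\bar P_n=P_{n+2}$, we obtain
$$Y_{n+1}=F_{P_{n+1}}(Y_n)=\Theta_{P_{n+1},P_{n+2}}\bigl(D(s_{n+1},s_n)\bigr).\qquad∎$$

## 5. Proof of Theorem 1

Let $q=xyx^{-1}y^{-1}$. For every $P$ we have $F_P(x)=qy$ and
$$F_P(q)=xyx^{-1}\cdot P(y)x^{-1}\cdot xy^{-1}x^{-1}\cdot xP(y)^{-1}=q.$$
Every shifted pair $(P_j,P_{j+1})$ satisfies the same hypotheses as $(P_1,P_2)$ and has the same semiring $R$. For $n\ge1$ we have $X_n=q\cdot F_{P_n}\circ\cdots\circ F_{P_2}(y)$. It therefore suffices to prove that $Y_n$ is positive for all pairs.

The element $Y_0=y$ is positive, and Theorem 2 shows that $Y_n$ is positive for $1\le n\le\nu$. This finishes the proof when $d_1d_2\ge4$.

If $d_1d_2\le3$, then $D(s_\nu,s_{\nu-1})=D(0,1)=V$. Theorem 2 gives $Y_\nu=x\,P_{\nu+1}(x)y^{-1}\,x^{-1}$. By (7) and (5),
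$$Y_{\nu+1}=xyxy^{-1}x^{-1}=xq^{-1},\qquad\text{and hence}\qquad Y_{\nu+2}=qyq^{-1}.$$
Both are single words. For $n>\nu+2$ we get
$$Y_n=q\cdot F_{P_n}\circ\cdots\circ F_{P_{\nu+3}}(y)\cdot q^{-1}.$$
The middle factor is a shorter iterate for a shifted pair. So $Y_n$ is positive by induction on $n$, carried out for all pairs at once. ∎

## 6. An example

Take $P_1=1+z^2$, $P_2=1+z^3$ and $n=3$. The path is $D(5,2)=H^3VH^2V$. Put $h=W(1+N^2)$. In $A$ we have $hE=1$ and $hSE=WSE+WNE=WSE$. Hence
$$h^3(1+E^3)S\,h^2(1+E^3)S=(h^3+1)\,S\,(h^2+E)\,S=(h^3+1)Sh^2S+(h^2W+1)SES.$$
No word in the expansion of the last expression vanishes in $A$. With $\eta=x^{-1}(1+y^2)$, Theorem 2 gives
$$F_2F_3F_2F_3(x)=qY_3=qx\Bigl((\eta^3+1)\,y^{-1}\eta^2y^{-1}+(\eta^2x^{-1}+1)\,y^{-1}xy^{-1}\Bigr)x^{-1}.$$
These are exactly the four summands of $x_4$ in the worked example of [R1].
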